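\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title[Discrete multilinear spherical maximal functions]{Boundedness of discrete multilinear spherical maximal functions in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the discrete $m$-linear spherical maximal operator on $\Z^n$, where $n\in\{1,2,4\}$ and $mn\ge5$, maps $\ell^{p_1}\times\dots\times\ell^{p_m}$ to $\ell^p$, $1/p=\sum 1/p_j$, exactly when all $p_j>1$ and $1/p<m-2/n$. This range was known for $n\ge5$. For $n=3$ we prove the same characterization when all $p_j\le5/2$ or all $p_j$ are equal. This answers a question of Anderson and Palsson completely in dimension four and partly in dimension three. We also find the growth exponent of the linear spherical maximal function on $\ell^p(\Z^3)$ for $p\le5/2$.
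\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge2$ and $n\ge1$ be integers with $d=mn\ge5$. The number $r_d(\lambda)$ of points $u\in\Z^d$ with $|u|^2=\lambda$ is then comparable to $\lambda^{d/2-1}$. The discrete $m$-linear spherical maximal function of $f_1,\dots,f_m:\Z^n\to\mathbb C$ is
$$
\cM(f_1,\dots,f_m)(x)=\sup_{\lambda\ge1}\frac1{r_d(\lambda)}
\Big|\sum_{|u_1|^2+\dots+|u_m|^2=\lambda}\ \prod_{j=1}^m f_j(x-u_j)\Big|,
$$
where $u_j\in\Z^n$. We say that $\cM$ is \emph{bounded at} $(p_1,\dots,p_m)\in[1,\infty]^m$ if it maps $\ell^{p_1}(\Z^n)\times\dots\times\ell^{p_m}(\Z^n)$ boundedly to $\ell^p(\Z^n)$, where $1/p=1/p_1+\dots+1/p_m$.

Building on \cite{Ma}, Magyar, Stein and Wainger \cite{MSW} proved that the linear operator is bounded on $\ell^p(\Z^n)$ for $n\ge5$ and $p>n/(n-2)$. For $n\le4$ it is unbounded for every finite $p$. Multilinear versions were first studied by Cook \cite{Co} for $n=1$, and by Anderson and Palsson \cite{AP1}, who obtained the range $p>n/(n-2)$ for $m=2$ and $n\ge3$. In \cite{AP2} they adapted the slicing argument of Jeong and Lee \cite{JL} to the lattice and proved the following; see also \cite{An}.

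\begin{theorem}[\cite{AP2}]\label{AP}
Let $n\ge5$. If all $p_j>1$ and $1/p<m-2/n$, then $\cM$ is bounded at $(p_1,\dots,p_m)$. The condition on $p$ is necessary.
\end{theorem}

Slicing dominates $\cM$ by a product containing the linear operator on $\Z^n$, so it breaks down for $n\le4$. Anderson and Palsson asked in \cite{AP2} for the sharp bilinear bounds when $n=3$ and $n=4$. The best ranges that we know of in these cases are $p>3$ and $p>2$, from \cite{AP1}.

We approach this question by the method which Honz\'\i k and Male\v cek \cite{HM} use for radial Fourier multipliers. They expand a function of $|\xi_1|^2+\dots+|\xi_m|^2$ in a Fourier series. Each term is a product of quadratic exponentials in the separate variables, and the factors are estimated one at a time on $L^2$. The kernel of $\cM$ has the same form on the physical side. There the expansion is the first step of the circle method, as in \cite{MSW,AP1}. We estimate each factor separately, in a norm taken over the dual variable, and multiply the results by H\"older's inequality. All the inputs then contribute cancellation, and no linear maximal theorem on $\Z^n$ is needed. We prove:

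\begin{theorem}\label{Main}
Let $n\in\{1,2,4\}$ and $mn\ge5$. Then $\cM$ is bounded at $(p_1,\dots,p_m)$ if and only if
\begin{equation}\label{cond}
p_1,\dots,p_m>1\qquad\text{and}\qquad \frac1p<m-\frac2n .
\end{equation}
\end{theorem}

For the bilinear operator on $\Z^4$ this is the range $p_1,p_2>1$, $p>2/3$. In dimension three we combine the method with an incidence estimate.

\begin{theorem}\label{Three}
Let $n=3$ and $m\ge2$. Condition \eqref{cond} is necessary for $\cM$ to be bounded at $(p_1,\dots,p_m)$. It is sufficient provided that
\begin{equation}\label{extra}
\frac1{p_j}<6\sum_{i\ne j}\Big(1-\frac1{p_i}\Big),\qquad j=1,\dots,m.
\end{equation}
In particular, \eqref{cond} characterizes boundedness if all $p_j\le5/2$, and also if $p_1=\dots=p_m$.
\end{theorem}

Thus the bilinear operator on $\Z^3$ reaches every target exponent $p>3/4$, which is optimal. The proof also yields a linear estimate.

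\begin{theorem}\label{Linear}
Let $1\le p\le5/2$ and $\eps>0$. For $N\ge1$ and $f\in\ell^p(\Z^3)$,
$$
\Big\|\sup_{k\le N^2}\frac1N\sum_{|u|^2=k}|f(\cdot-u)|\Big\|_p\le C_\eps N^{3/p-1+\eps}\|f\|_p .
$$
The exponent $3/p-1$ cannot be lowered.
\end{theorem}

For $p\le2$ this follows from the argument of \cite{Ma}, and the new part is $p>2$.

Several tools below are adapted from earlier work. The $\ell^2$ estimate on a major arc follows \cite{MSW}. Moments of a truncated divisor function were used to remove $N^\eps$ losses by Bourgain \cite{Bo}. Counting incidences by cuttings goes back to \cite{CEGSW}, and incidence geometry was applied to lattice spheres by Bourgain and Demeter \cite{BD}.

The case $n=3$ is not completely settled. For $m=2$, the exponents $(1/p_1,1/p_2)$ left undecided lie in the triangle with vertices $(1,0)$, $(1,\frac13)$, $(\frac{14}{15},\frac25)$ and in its mirror image. When $f_1$ is a point mass, $\cM$ essentially becomes the operator of Theorem~\ref{Linear}. Closing the gap therefore seems to require that theorem for all $p\le3$, which we cannot prove.

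\section{Definitions and lemmas}

We write $e(z)=e^{2\pi iz}$ and $\T=\R/\Z$. From now on $N,H\ge1$ are powers of two. Estimates containing $\eps$ hold for every $\eps>0$. Implicit constants may depend on $m$, $n$, the exponents and the parameters $\eps,\delta,\theta$, but not on $N$ or $H$. We denote by $M$ the centered Hardy--Littlewood maximal operator on $\Z^n$, and put $M_sf=(M|f|^s)^{1/s}$.

Fix a smooth function $0\le\phi_1\le1$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Let $\phi(y)=\phi_1(y_1)\cdots\phi_1(y_n)$ and
$$
A_{N,\lambda}(f_1,\dots,f_m)(x)=N^{2-d}\sum_{|u_1|^2+\dots+|u_m|^2=\lambda}\ \prod_{j=1}^m\phi(u_j/N)f_j(x-u_j).
$$
Put $\cM_N=\sup_{\lambda\in\Z}|A_{N,\lambda}|$ and $\cM^*=\sup_N\cM_N$. Choosing $N$ with $N^2/4<\lambda\le N^2$, we see that $\cM(f_1,\dots,f_m)\lesssim\cM^*(|f_1|,\dots,|f_m|)$.

The positive parts of Theorems~\ref{Main} and~\ref{Three} will follow by convexity from the next lemma.

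\begin{lemma}\label{main_lemma}
Let $n\le4$, $mn\ge5$ and $1<p_j\le\infty$. The operator $\cM^*$ is bounded at $(p_1,\dots,p_m)$ in each of the following cases:
\begin{enumerate}
\item[(i)] at least $2/n$ of the exponents $p_j$ are infinite;
\item[(ii)] $n=4$, $m=2$, $p_1<2$ and $p_2=2$;
\item[(iii)] $n=3$, $m=2$, and $(1/p_1,1/p_2)$ lies on the open segment joining $(\frac{14}{15},\frac25)$ to $(\frac12,\frac12)$.
\end{enumerate}
\end{lemma}

Condition \eqref{cond} is necessary in every dimension. If all $f_j=\delta_0$, then $\cM(f_1,\dots,f_m)(x)\gtrsim|x|^{2-d}$ for $x\ne0$, which forces $1/p<m-2/n$, as in \cite{AP2}. Suppose next that $p_1=1$. Take $f_1=\delta_0$ and $f_j(x)=(1+|x|)^{-n/p_j}\mathbf 1_{|x|\le X}$ for $j\ge2$. Let $1\le|x|\le X/2$. There are $\gtrsim|x|^{d-n}$ tuples $(u_2,\dots,u_m)$ with all $|u_j|\le|x|/2$, and $|x|^2+\sum_{j\ge2}|u_j|^2$ takes $O(|x|^2)$ values on them. Its most frequent value $\lambda$ gives $\cM(f_1,\dots,f_m)(x)\gtrsim|x|^{-n/p}$. The $\ell^p$ norm is thus $\gtrsim(\log X)^{1/p}$, while $\prod\|f_j\|_{p_j}\lesssim(\log X)^{1/p-1}$.

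The proof of Lemma~\ref{main_lemma} uses three further lemmas. For $t\in\T$ define
\begin{gather*}
S_{N,t}f(x)=N^{-n}\sum_{u\in\Z^n}\phi(u/N)e(t|u|^2)f(x-u),\\
\vartheta_N(t)=N^{-1}\sum_{u\in\Z}\phi_1(u/N)e(tu^2).
\end{gather*}
Then $|S_{N,t}f|\lesssim Mf$ and $S_{N,t}1=\vartheta_N(t)^n$. We give $\T$ the measure $d\mu_N=N^2dt$. The \emph{height} of $t$ is
$$
h_N(t)=\min_{a\in\Z,\ q\ge1}\big(q+N^2|qt-a|\big).
$$
The minimum is attained with $(a,q)=1$, and $h_N\le2N$ by Dirichlet's theorem. The sets $\Omega_{N,H}=\{H\le h_N<2H\}$, $H\le2N$, partition $\T$. Summing over $q<2H$ gives $\mu_N(\Omega_{N,H})\le8H^2$.

The key lemma separates the variables. Part (a) is the lattice counterpart of the decomposition in \cite{HM}.

\begin{lemma}\label{key_lemma}
\begin{enumerate}
\item[(a)] For all $\lambda\in\Z$,
$$
A_{N,\lambda}(f_1,\dots,f_m)(x)=\int_\T e(-\lambda t)\prod_{j=1}^mS_{N,t}f_j(x)\,d\mu_N(t).
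$$
\item[(b)] If $t\in\Omega_{N,H}$, then $\|S_{N,t}\|_{\ell^2\to\ell^2}\lesssim H^{-n/2}$ and $|\vartheta_N(t)|\lesssim H^{-1/2}$.
\item[(c)] Let $P(t)=\vartheta_N(t)^i\prod_{j=1}^lS_{N,t}g_j(x)$ with $|g_j|\le1$, and call $D=i+ln$ the weight of $P$. Then $\int_\T|P|^2d\mu_N$ is $O(1)$ if $D\ge3$, and $O(\log 2N)$ if $D=2$.
\end{enumerate}
\end{lemma}

The next lemma controls one factor on the major arcs, at all scales at once. For $0<\theta<1$ and $s\in\{2,3\}$ put
$$
\cS_{H,s}f(x)=\sup_{N:\ H\le N^\theta}\Big(\int_{\Omega_{N,H}}|S_{N,t}f(x)|^s\,d\mu_N(t)\Big)^{1/s}.
$$

\begin{lemma}\label{arcs_lemma}
Let $1<p<\infty$ and $\delta>0$. For all sufficiently small $\theta$, the operator norms on $\ell^p(\Z^n)$ satisfy
\begin{enumerate}
\item[(a)] $\|\cS_{H,2}\|\lesssim H^{\frac12-(n-1)\min(\frac1p,1-\frac1p)+\delta}$;
\item[(b)] $\|\cS_{H,2}\|\lesssim H^{\frac{2-n}p+\delta}$, if $n\ge3$ and $p\ge2$;
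\item[(c)] $\|\cS_{H,3}\|\lesssim H^{\frac13-\eta}$ for some $\eta>0$.
\end{enumerate}
\end{lemma}

The last lemma is specific to dimension three. Let
$$
R_Nf(x,k)=\sum_{|u|^2=k}\phi(u/N)f(x-u),
$$
and write $\|F\|_{p,s}$ for the $\ell^p$ norm in $x$ of the $\ell^s$ norm in $k$ of $F(x,k)$.

\begin{lemma}\label{three_lemma}
If $n=3$, then
\begin{align}
\|R_Nf\|_{15/14,\,10/9}&\lesssim N^{14/5+\eps}\|f\|_{15/14},\label{R1}\\
\|R_Nf\|_{5/2,\,10}&\lesssim N^{6/5+\eps}\|f\|_{5/2}.\label{R2}
\end{align}
\end{lemma}

\section{Proof of key Lemma \ref{key_lemma}}

For (a), insert
$$
\mathbf 1_{\{\lambda\}}\Big(\sum_j|u_j|^2\Big)=\int_\T e(-\lambda t)\prod_je(t|u_j|^2)\,dt
$$
into the definition of $A_{N,\lambda}$.

For (b), write $t=a/q+\tau/N^2$ with $(a,q)=1$, and put $T=1+|\tau|$. Expand the periodic function $e(a|u|^2/q)$ in characters modulo $q$ and apply Poisson summation. The symbol of $S_{N,t}$ becomes
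\begin{equation}\label{poisson}
\sum_{b\in\Z^n}G(b)\,I\big(N(\xi-b/q)\big),
\end{equation}
where
$$
G(b)=q^{-n}\sum_{r\in(\Z/q\Z)^n}e\Big(\frac{a|r|^2-b\cdot r}q\Big),\qquad
I(\zeta)=\int_{\R^n}\phi(y)e(\tau|y|^2-\zeta\cdot y)\,dy .
$$
We have
\begin{equation}\label{GI}
|G(b)|\lesssim q^{-n/2},\qquad |I(\zeta)|\lesssim T^{-n/2}(1+|\zeta|/T)^{-n-1}.
\end{equation}
The first estimate is the Gauss sum bound. The second follows from van der Corput's lemma for $|\zeta|\le CT$, and from integration by parts otherwise. If $qT\le2N$, the points $N(\xi-b/q)/T$ are $\frac12$-separated, so \eqref{poisson} is $O((qT)^{-n/2})$. Choosing $a/q$ with $qT=h_N(t)$ proves the first claim. The second is the case $\xi=0$.

For (c), the Fourier coefficients of $P$ are dominated in absolute value by those of $\vartheta_N^D$. By Plancherel's theorem and (b),
$$
\int_\T|P|^2d\mu_N\le\int_\T|\vartheta_N|^{2D}d\mu_N\lesssim\sum_{H\le2N}H^{2-D}.
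$$
\qed

\section{Proof of Lemma \ref{arcs_lemma}}

\subsection{A pointwise estimate}
Let $p_0>1$, choose an integer $B\ge p_0/(p_0-1)$, and assume $\theta\le1/B$. We claim that
\begin{equation}\label{pointwise}
\cS_{H,2}f\lesssim H^{1/2+\eps}M_{p_0}f .
\end{equation}
Fix $N$ with $H\le N^\theta$. With $\beta(y)=e^{1-y^2}$, the function
$$
\Phi(t)=\sum_{q<2H}\ \sum_{a\in\Z}\beta\Big(\frac{N^2(qt-a)}{2H}\Big)
$$
is positive, and it is at least $1$ on $\Omega_{N,H}$. Its $q$-th term has period $1/q$ and $\mu_N$-integral $O(H)$. Therefore
$$
\Big|\int_\T\Phi(t)e(tk)\,d\mu_N\Big|\lesssim H\nu(k),\qquad \nu(k)=\#\{1\le q<2H:q\mid k\}.
$$
Let $\mathbb E$ denote the average over lattice points $u,v\in[-2N,2N]^n$. Expanding the square and applying H\"older's inequality, we get
\begin{align*}
\int_\T|S_{N,t}f(x)|^2\Phi\,d\mu_N&\lesssim H\,\mathbb E\big[|f(x-u)f(x-v)|\,\nu(|u|^2-|v|^2)\big]\\
&\lesssim H\,(M_{p_0}f(x))^2\,\big(\mathbb E\,\nu(|u|^2-|v|^2)^B\big)^{1/B}.
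\end{align*}

The moment on the right is the sum, over $q_1,\dots,q_B<2H$, of the probability that $L=\operatorname{lcm}(q_1,\dots,q_B)$ divides $|u|^2-|v|^2$. Here $L\le(2H)^B\lesssim N$. Fix all coordinates except $u_1$ and $v_1$. The condition becomes $(u_1-v_1)(u_1+v_1)\equiv c\pmod L$ for some $c$, and this has at most $2\sum_{y=1}^L\gcd(y,L)\lesssim L^{1+\eps}$ solutions modulo $L$. Since $L\lesssim N$, the probability is $O(L^{-1+\eps})$. By the divisor bound, each $L$ arises from $O(L^\eps)$ tuples. The moment is thus at most a constant times $\sum_{L\le(2H)^B}L^{-1+2\eps}$. Renaming $\eps$, we obtain \eqref{pointwise}.

\subsection{The $\ell^2$ estimate}
We now show that
\begin{equation}\label{l2}
\|\cS_{H,2}f\|_2\lesssim H^{1-n/2+\eps}\|f\|_2 .
\end{equation}
Every $t\in\Omega_{N,H}$ has the form $a/q+\tau/N^2$ modulo $1$, with $1\le a\le q$, $(a,q)=1$ and $H\le qT<2H$, where $T=1+|\tau|$. This set of triples $(a,q,\tau)$ does not depend on $N$. It has measure $O(H^2)$ for the counting measure in $a,q$ and the Lebesgue measure in $\tau$. So it suffices to prove, for each such triple, that
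\begin{equation}\label{onearc}
\Big\|\sup_{N\ge H}|S_{N,a/q+\tau/N^2}f|\Big\|_2\lesssim H^{-n/2+\eps}\|f\|_2 .
\end{equation}

Take a smooth $\psi$ supported in $[-\frac18,\frac18]^n$ with $\psi(0)=1$. We compare \eqref{poisson} with
\begin{equation}\label{model}
I(0)\sum_bG(b)\psi\big(N(\xi-b/q)\big)=I(0)\,\Gamma(\xi)\sum_b\psi\big(N(\xi-b/q)\big).
\end{equation}
Here $\Gamma(\xi)=G(b_0)$, where $b_0/q$ is a point of $q^{-1}\Z^n$ nearest to $\xi$. The identity holds because $N>q/2$. The factor $I(0)\Gamma$ is independent of $N$ and is $O(H^{-n/2})$. The last sum is the symbol of
$$
f\mapsto(q/N)^n\sum_{v\in\Z^n}\psi^\vee(qv/N)f(\cdot-qv),
$$
which is dominated by the Hardy--Littlewood maximal function on the cosets of $q\Z^n$. Hence the operators with symbols \eqref{model} satisfy \eqref{onearc}.

Put $\zeta=N(\xi-b_0/q)$. By \eqref{GI} and the bound $|I(\zeta)-I(0)|\lesssim|\zeta|$, the difference of \eqref{poisson} and \eqref{model} is at most a constant times
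$$
q^{-n/2}\min\big(|\zeta|,\ T^{-n/2},\ T^{1-n/2}|\zeta|^{-1}\big)+H^{-n/2}\,\frac HN .
$$
The second term accounts for all $b\ne b_0$. The squares of these bounds, summed over dyadic $N\ge H$, are $O(H^{-n}\log2H)$ uniformly in $\xi$. Bounding the supremum by a square function and using Plancherel's theorem, we obtain \eqref{onearc}.

\subsection{Interpolation}
Choose $1<p_0<p_*<\min(p,2)$. By \eqref{pointwise}, the sublinear operator $\cS_{H,2}$ has norm $O(H^{1/2+\eps})$ on $\ell^{p_*}$ and on $\ell^\infty$. Marcinkiewicz interpolation with \eqref{l2} gives (a) if $p_*$ is close enough to $1$. If $n\ge3$, then $\cS_{H,2}$ has norm $O(1)$ on $\ell^\infty$ by Lemma~\ref{key_lemma}(c). Interpolation with \eqref{l2} gives (b).

For (c), the bound $|S_{N,t}f|\lesssim Mf$ and \eqref{pointwise} give $\cS_{H,3}f\lesssim H^{1/3+\eps}M_{p_0}f$. Thus the norm on $\ell^{p_*}$ is $O(H^{1/3+\eps})$. If $|f|\le1$, then Lemma~\ref{key_lemma}(c), applied to $(S_{N,t}f(x))^3$, shows that $S_{N,t}f(x)$ has norm $O(1)$ in $L^6(\mu_N)$. Since $\|\cdot\|_3\le\|\cdot\|_2^{1/2}\|\cdot\|_6^{1/2}$, the norm of $\cS_{H,3}$ on $\ell^\infty$ is $O(H^{1/4+\eps})$. Interpolation gives (c).
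\qed

\section{Proof of Lemma \ref{three_lemma}}

\subsection{Proof of \eqref{R1}}
Consider the map $f\mapsto(S_{N,t}f)_{t\in\Omega_{N,H}}$ with values in $L^2(\mu_N)$. Its norm on $\ell^1$ is $O(H)$, because $\mu_N(\Omega_{N,H})\lesssim H^2$. Its norm on $\ell^2$ is $O(H^{-1/2})$ by Lemma~\ref{key_lemma}(b). Hence its norm on $\ell^{3/2}$ is $O(1)$. By Plancherel's theorem,
$$
\|R_Nf(x,\cdot)\|_{\ell^2}=N^2\|S_{N,t}f(x)\|_{L^2(\mu_N)}.
$$
Summing over $H$, we get $\|R_Nf\|_{3/2,\,2}\lesssim N^{2+\eps}\|f\|_{3/2}$. Trivially $\|R_Nf\|_{1,1}\lesssim N^3\|f\|_1$. Interpolating these two bounds with weights $1/5$ and $4/5$ gives \eqref{R1}.

\subsection{Counting rich spheres}
Let $E$ be a nonempty set of lattice points in a cube of side $N$. By a \emph{sphere} we mean a set $\{y\in\Z^3:|y-x|^2=k\}$, labelled by $(x,k)\in\Z^3\times\Z$, where $x$ is within distance $O(N)$ of the cube and $0\le k\lesssim N^2$. Fixing one coordinate and using $r_2(k)\lesssim(1+k)^\eps$, we see that a sphere has $O(N^{1+\eps})$ points.

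Two distinct spheres have at most $\Lambda$ common points, where $1\le\Lambda\lesssim N^\eps$. Indeed, concentric spheres are disjoint. Otherwise, after a translation, the common points satisfy $|u|^2=k$ and $2h\cdot u=c$, with $h\in\Z^3\setminus\{0\}$ and $c\in\Z$ of size $O(N^2)$. If, say, $h_3\ne0$, eliminating $u_3$ leaves a quadratic equation in $u_1,u_2$ with positive definite quadratic part. Completing squares maps its solutions injectively to integer solutions of $X^2+\Delta Y^2=Z$, where $\Delta\ge1$ and $Z$ are integers of size $N^{O(1)}$. For $Z\le0$ there is at most one solution. For $Z>0$ there are $O(Z^\eps)$, uniformly in $\Delta$, as one sees by counting ideals of norm $Z$ in $\mathbb Q(\sqrt{-\Delta})$.

Call a sphere \emph{$\kappa$-rich} if it contains at least $\kappa$ points of $E$. We claim that for $\kappa>2\Lambda$ the number $W$ of $\kappa$-rich spheres satisfies
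\begin{equation}\label{rich}
W\le\frac{2|E|}\kappa\qquad\text{or}\qquad W\lesssim\frac{\Lambda^4|E|^4}{\kappa^7}.
\end{equation}

Suppose first that $V$ spheres each contain at least $\kappa$ points of a set $E'$ with $|E'|\le\kappa^2/(2\Lambda)$. Let $J\ge\kappa V$ be the number of incidences between them and $E'$. By the Cauchy--Schwarz inequality,
$$
J^2\le|E'|(J+\Lambda V^2)\le|E'|J+J^2/2 .
$$
Consequently
\begin{equation}\label{small}
V\le2|E'|/\kappa .
\end{equation}
Put $r=4\Lambda|E|/\kappa^2$. If $r\le1$, then \eqref{small} with $E'=E$ is the first alternative in \eqref{rich}.

Otherwise $1<r<|E|$, and we use the cutting theorem of Chazelle and Friedman \cite{CF}; see \cite[Section 6.5]{Mat}. It states that, given $K$ hyperplanes in $\R^4$ and $1<r<K$, one can subdivide $\R^4$ into $O(r^4)$ possibly unbounded simplices so that the interior of each meets at most $K/r$ of the hyperplanes.

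To the sphere $(x,k)$ we assign the point $(x,k-|x|^2)\in\R^4$. To $y\in E$ we assign the hyperplane $\{(w,z):z=|y|^2-2w\cdot y\}$. This preserves incidences. Apply the theorem to these $|E|$ hyperplanes. The relatively open faces of the simplices, of all dimensions, cover $\R^4$, and there are $O(r^4)$ of them.

Let $F$ be a face containing the points assigned to at least two $\kappa$-rich spheres, and let $E'$ consist of the $y\in E$ whose hyperplanes meet $F$. At most $\Lambda$ of these hyperplanes contain $F$, since the corresponding $y$ lie on two fixed spheres. Each of the others has points of $F$ strictly on both sides, and so it meets the interior of the simplex. Hence
$$
|E'|\le\Lambda+\frac{|E|}r=\Lambda+\frac{\kappa^2}{4\Lambda}\le\frac{\kappa^2}{2\Lambda}.
$$
By \eqref{small}, at most $\kappa$ rich spheres are assigned to $F$. Thus $W\lesssim r^4\kappa$, which proves \eqref{rich}.

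\subsection{Proof of \eqref{R2}}
The operator $R_N$ is positive and local at scale $N$. We may therefore assume that $f\ge0$ is supported in a cube of side $N$ and that $\max f=1$. Only $O(N^3)$ points $x$ then matter. The part of $f$ below $N^{-3}$ contributes $O(N^{6/5})$, and the rest splits into $O(\log2N)$ dyadic level sets. So it suffices to treat $f=\mathbf 1_E$.

For dyadic $\kappa$ with $1\le\kappa\lesssim N^{1+\eps}$, let $K_x$ be the number of $\kappa$-rich spheres with center $x$. Then $\|R_N\mathbf 1_E(x,\cdot)\|_{\ell^{10}}\le\sum_\kappa2\kappa K_x^{1/10}$. It is enough to prove, for each $\kappa$, that
\begin{equation}\label{goal}
\kappa^{5/2}\sum_xK_x^{1/4}\lesssim N^{3+\eps}|E| .
\end{equation}
If $\kappa\le2\Lambda$, this follows from $K_x\le|E|$. Otherwise we apply \eqref{rich} to $W=\sum_xK_x$. In the first alternative we use $K_x^{1/4}\le K_x$, and the left side of \eqref{goal} is at most $2\kappa^{3/2}|E|$. In the second, H\"older's inequality bounds it by a constant times
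$$
\kappa^{5/2}N^{9/4}W^{1/4}\lesssim\Lambda N^{9/4}\kappa^{3/4}|E| .
$$
Since $\kappa\lesssim N^{1+\eps}$, both bounds imply \eqref{goal}.
\qed

\section{Proof of Lemma \ref{main_lemma}}

\subsection{Summation over the scales}
Fix $0<\theta<1$ and let $\mathfrak m_N=\bigcup_{H>N^\theta}\Omega_{N,H}$. Define
\begin{align*}
\cG_H&=\sup_{N:\ H\le N^\theta}\int_{\Omega_{N,H}}\prod_{j=1}^m|S_{N,t}f_j|\,d\mu_N,\\
\cE_N&=\sup_{\lambda\in\Z}\Big|\int_{\mathfrak m_N}e(-\lambda t)\prod_{j=1}^mS_{N,t}f_j\,d\mu_N\Big| .
\end{align*}
Lemma~\ref{key_lemma}(a) gives
\begin{equation}\label{split}
\cM^*\le\sum_H\cG_H+\sum_N\cE_N,\qquad \cE_N\le\cM_N+\sum_H\cG_H .
\end{equation}
We allow some inputs to be fixed equal to $1$, and regard these expressions as operators in the other inputs. Let $P_0,P_1$ be tuples of exponents for those inputs. Let $0<w<1$, and define $P_w$ by $1/P_w=(1-w)/P_0+w/P_1$ in each coordinate. Suppose that for some $\theta,\eta>0$:
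\begin{enumerate}
\item[(A)] $\cM_N$ has norm $O(N^\eps)$ at $P_0$, for every $\eps>0$;
\item[(B)] $\cG_H$ has norm $O(H^{-\eta})$ at $P_0$ and at $P_w$;
\item[(C)] $\cE_N$ has norm $O(N^{-\eta})$ at $P_1$.
\end{enumerate}
Then $\cM^*$ is bounded at $P_w$.

To see this, recall that $\|\cdot\|_p^{\min(1,p)}$ is subadditive. By (A), (B) and \eqref{split}, $\cE_N$ has norm $O(N^\eps)$ at $P_0$. After choosing $\lambda=\lambda(x)$, it is the absolute value of a multilinear operator. By complex interpolation, a multilinear operator with norms $C_0$ at $P_0$ and $C_1$ at $P_1$ has norm at most $C_0^{1-w}C_1^w$ at $P_w$, also for target exponents below $1$ \cite[Section 7.2]{Gr}. Hence $\cE_N$ has norm $O(N^{\eps-w\eta})$ at $P_w$. For small $\eps$, both series in the first inequality of \eqref{split} converge at $P_w$.

Below, $\theta$ is chosen so small that Lemma~\ref{arcs_lemma} applies to the finitely many exponents involved, with $\delta$ as small as needed. Condition (C) will hold for every $\theta$.

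\subsection{Case (i)}
By positivity we may replace each input with $p_j=\infty$ by the constant $1$. Let the others be $f_1,\dots,f_l$, and put $D=(m-l)n\ge2$. If $l=0$, then $\cM^*\lesssim\sum_HH^{2-d/2}\lesssim1$ by Lemma~\ref{key_lemma}. Assume $l\ge1$. Choose $w>0$ so small that $(1-w)p_j>1$ for $j\le l$, and take
$$
P_0=\big((1-w)p_1,\dots,(1-w)p_l\big),\qquad P_1=(\infty,\dots,\infty).
$$
Then $P_w=(p_1,\dots,p_l)$.

In $A_{N,\lambda}$, sum first over two coordinates belonging to constant inputs. The bound $r_2(k)\lesssim(1+k)^\eps$ gives $\cM_N\lesssim N^\eps\prod_{j\le l}Mf_j$, which proves (A).

On $\Omega_{N,H}$ the constant inputs contribute $|\vartheta_N|^D\lesssim H^{-D/2}$. H\"older's inequality in $t$ therefore gives
$$
\cG_H\lesssim
\begin{cases}
H^{-D/2}\prod_{j\le3}\cS_{H,3}f_j\prod_{3<j\le l}Mf_j,& l\ge3,\\[2pt]
H^{-D/2}\,\cS_{H,2}f_1\,\cS_{H,2}f_2,& l=2,\\[2pt]
H^{1-D/2}\,\cS_{H,2}f_1,& l=1.
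\end{cases}
$$
If $l\ge3$, then (B) follows from $D\ge2$ and Lemma~\ref{arcs_lemma}(c). Suppose $l\le2$ and $n\ge2$. Then $\cS_{H,2}$ has norm $O(H^{1/2-\eta})$ for some $\eta>0$, by Lemma~\ref{arcs_lemma}(a). This suffices, since $D\ge2$, and $D\ge3$ when $l=1$. Finally, suppose $l\le2$ and $n=1$. The norm is then $O(H^{1/2+\delta})$, and this suffices because $D\ge5-l$. So (B) holds.

For (C), let $|f_j|\le1$. On $\mathfrak m_N$, bound one factor $\vartheta_N$ of a constant input by $CN^{-\theta/2}$. The remaining factors can be divided into two products, each of weight at least $2$:
\begin{itemize}
\item for $n=1$, at least four inputs remain;
\item for $n=2$, at least two whole inputs remain;
\item for $n\ge3$, one product is $\vartheta_N^{n-1}$ and the other contains all the other inputs.
\end{itemize}
The Cauchy--Schwarz inequality and Lemma~\ref{key_lemma}(c) give $\cE_N\lesssim N^{-\theta/2}\log2N$.

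\subsection{Cases (ii) and (iii)}
Here $m=2$, and we take $P_1=(2,2)$. By Lemma~\ref{key_lemma}(b),
$$
\|\cE_N\|_1\le\int_{\mathfrak m_N}\|S_{N,t}f_1\|_2\|S_{N,t}f_2\|_2\,d\mu_N
\lesssim\sum_{H>N^\theta}H^{2-n}\|f_1\|_2\|f_2\|_2 .
$$
As $n\ge3$, this proves (C). We also have $\cG_H\le\cS_{H,2}f_1\,\cS_{H,2}f_2$ and
\begin{equation}\label{conv}
A_{N,\lambda}(f_1,f_2)(x)=N^{2-2n}\sum_kR_Nf_1(x,k)\,R_Nf_2(x,\lambda-k).
\end{equation}

Let $n=4$ and $P_0=(p_*,2)$ with $1<p_*<p_1$. Choose $w$ so that $P_w=(p_1,2)$. Since
$$
N^{-2}R_Nf_2(x,k)=\int_\T e(-kt)S_{N,t}f_2(x)\,d\mu_N,
$$
formula \eqref{conv} gives $\cM_N\lesssim Mf_1\int_\T|S_{N,t}f_2|\,d\mu_N$. By Lemma~\ref{key_lemma}(b), the integral has $\ell^2$ norm $\lesssim\sum_{H\le2N}H^2H^{-2}\|f_2\|_2$. This proves (A). By Lemma~\ref{arcs_lemma}, $\cG_H$ has norm $O(H^{1/2+\delta}H^{-1+\delta})$ at $P_0$ and $P_w$, which proves (B).

Let $n=3$ and $P_0=(\frac{15}{14},\frac52)$. Apply H\"older's inequality to \eqref{conv}, first in $k$ with exponents $10/9$ and $10$, and then in $x$. Since $\frac{14}5+\frac65=4$, Lemma~\ref{three_lemma} gives (A). At every point of the closed segment from $P_0$ to $P_1$ we have $\frac{15}{14}\le p_1\le2\le p_2\le\frac52$. By parts (a) and (b) of Lemma~\ref{arcs_lemma}, the norm of $\cG_H$ there is
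$$
\lesssim H^{\frac12-\frac2{15}+\delta}H^{-\frac25+\delta}=H^{-\frac1{30}+2\delta}.
$$
This proves (B) for every $w$.
\qed

\section{Proof of Theorems \ref{Main} and \ref{Three}}

Necessity was shown in Section 2. For sufficiency we use the coordinates $c_j=1-1/p_j$, in which \eqref{cond} reads $c\in(0,1]^m$ and $\sum c_j>2/n$. Let $\cR$ be the set of $c\in(0,1]^m$ at which $\cM^*$ is bounded. It is invariant under permutations. It is also convex, because for nonnegative functions H\"older's inequality gives
$$
\cM^*(g_1^{1-w}h_1^w,\dots,g_m^{1-w}h_m^w)\le\cM^*(g_1,\dots,g_m)^{1-w}\cM^*(h_1,\dots,h_m)^w .
$$

Call $v\in[0,1]^m$ \emph{good} if $\cR$ contains every $c\in(0,1]^m$ such that, for each $j$, either $c_j>v_j$ or $c_j=1$. By Lemma~\ref{main_lemma}(i), the point $(1,1,0,\dots,0)$ is good for $n=1$, and $(1,0,\dots,0)$ is good for $n\ge2$. We claim that $(0,\frac12,0,\dots,0)$ is good for $n=4$ and that $(\frac1{15},\frac35,0,\dots,0)$ is good for $n=3$.

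Summing over $u_3,\dots,u_m$ last gives
$$
\cM^*(f_1,\dots,f_m)\lesssim\cM^*(f_1,f_2)\prod_{j\ge3}Mf_j ,
$$
so we may assume $m=2$. Let $c$ exceed the point in question in both coordinates. Parts (ii) and (iii) of Lemma~\ref{main_lemma} provide $c^0\in\cR$ with $c_1^0<c_1$ and $c_2^0<c_2$. By part (i), the points $(c_1^0,1)$, $(1,c_2^0)$ and $(1,1)$ lie in $\cR$. The rectangle with these four corners contains $c$, and the claim follows.

Next, suppose that $c'=\sum_iw_iv^i$ is a convex combination of good points and that $c_j'<c_j\le1$ for all $j$. Then $c\in\cR$. Indeed, put
$$
\rho_j=\frac{c_j-c_j'}{1-c_j'}\in(0,1],\qquad c^i_j=v^i_j+\rho_j(1-v^i_j).
$$
Each $c^i$ lies in $\cR$, and $c=\sum_iw_ic^i$.

\subsection{The case $n\in\{1,2,4\}$}
Given $c$ satisfying \eqref{cond}, choose $\rho<1$ so that $c'=\rho c$ has $\sum c_j'=2/n$. The vertices of the polytope $\{c'\in[0,1]^m:\sum c'_j=2/n\}$ are the permutations of $(1,1,0,\dots,0)$, $(1,0,\dots,0)$ or $(\frac12,0,\dots,0)$, according as $n=1$, $2$ or $4$. All of them are good, so $c\in\cR$.

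\subsection{The case $n=3$}
Let $c$ satisfy \eqref{cond} and \eqref{extra}. Take the least $\rho>0$ for which $c'=\rho c$ satisfies
$$
\sum_jc_j'\ge\frac23\qquad\text{and}\qquad1-c_j'\le6\sum_{i\ne j}c_i'\quad\text{for all }j .
$$
Then $\rho<1$, and one of these inequalities is an equality.

If $\sum c_j'=2/3$, the other inequalities say that all $c_j'\le3/5$. The vertices of the resulting polytope are the permutations of $(\frac35,\frac1{15},0,\dots,0)$, which are good.

Otherwise we may assume that $1-c_1'=6\sum_{i\ge2}c_i'$. Then $c_1'\ge3/5$. Put $w_i=15c_i'$ for $i\ge2$, so that $w=\sum_{i\ge2}w_i=\frac52(1-c_1')\le1$. With $\mathbf e_i$ the coordinate vectors,
$$
c'=(1-w)\mathbf e_1+\sum_{i\ge2}w_i\Big(\frac35\mathbf e_1+\frac1{15}\mathbf e_i\Big),
$$
which is again a convex combination of good points. In both cases $c\in\cR$.

Finally, if \eqref{cond} holds and $c_j\le3/5$, then $6\sum_{i\ne j}c_i>4-6c_j\ge1-c_j$. If \eqref{cond} holds and all the exponents are equal, then $6\sum_{i\ne j}c_i\ge3\sum_ic_i>2$. So \eqref{extra} is automatic in the two cases named in Theorem~\ref{Three}.
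\qed

\section{Proof of Theorem \ref{Linear}}

We may assume that $N$ is dyadic. The maximal function is at most $N^{-1}\sup_kR_N|f|(\cdot,k)$. This operator has norm $O(N^2)$ on $\ell^1$. By \eqref{R2}, it has norm $O(N^{1/5+\eps})$ on $\ell^{5/2}$. Interpolation gives $O(N^{3/p-1+\eps})$ for $1\le p\le5/2$. For $f=\delta_0$ the maximal function equals $1/N$ on the ball $|x|\le N$, so its norm is comparable to $N^{3/p-1}$.
\qed

\end{document}
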